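\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\s}{{\cal S}}
\newcommand{\N}{{\cal N}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\title{Einstein metrics on spaces of geodesics and Hamiltonian stability of normal congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}

\medskip

{\small Anciaux proved that the space of geodesics of a non-flat pseudo-Riemannian space form is K\"ahler--Einstein or para-K\"ahler--Einstein. We show that constant curvature, and even local symmetry, can be dispensed with. The theorem holds for rank one symmetric spaces of any signature and, wherever the natural metric is smooth, for rank one asymptotically harmonic manifolds of bounded geometry. For Damek--Ricci spaces we determine this smooth locus, which is dense. In all these spaces we compute the mean curvature of the normal congruence of a submanifold of any codimension, with no diagonalizability assumption. Isoparametric hypersurfaces turn out to have minimal congruences. In the sphere we compute the Hamiltonian index of all of them, which settles the inhomogeneous case of the stability problem studied by Ma and Ohnita.}

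\medskip

\centerline{\small\em MSC: 53C25, 53C50, 53D12, 53C42}

\section*{Introduction}

The space $L(M)$ of oriented geodesics of a manifold $M$ is symplectic, and the geodesics normal to a submanifold $\s$ form a Lagrangian submanifold $\bar\s$, its normal congruence. Compatible metrics on $L(M)$ have mostly been obtained from a transitive group action. The invariant ones were classified in \cite{AGK} for pseudo-Riemannian space forms and for rank one Riemannian symmetric spaces other than $\mathbb{O}H^2$. For non-flat space forms, Anciaux proved that the natural metric is Einstein (\cite[Theorem 1]{An}). He also computed the mean curvature of $\bar\s$ when $\s$ is a hypersurface which is two-dimensional or has real diagonalizable shape operator. This formula goes back to \cite{Pa} in the sphere. It has since been studied in hyperbolic space (\cite{ES}), in anti de Sitter space (\cite{VW}), and in higher codimension in the sphere (\cite{DM}).

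Our first aim is to remove the constant curvature hypothesis from these results. We derive the Einstein equation from the fact that the exponential map pulls the volume form back to a closed form (Theorem \ref{einstein}). No group is involved, and the argument covers the non-symmetric Damek--Ricci spaces (Theorem \ref{DR}). It also expresses the Lagrangian angle of a normal congruence through a quotient of two determinants (Theorem \ref{angle}).

Our second aim is to pass from minimality to stability. The normal congruence of an isoparametric hypersurface of the sphere is minimal (\cite{Pa}, \cite[Corollary 2]{An}). Ma and Ohnita decided when it is Hamiltonian stable for \emph{homogeneous} hypersurfaces, by harmonic analysis on each homogeneous space (\cite{MO1}, \cite{MO2}). To our knowledge the infinitely many inhomogeneous families had remained open. We determine their index and nullity (Theorem \ref{stab}).

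Section 1 fixes the notation and recalls the results we rely on. The theorems are stated in Section 2. Those about $L(M)$ are proved in Section 3, and those about normal congruences in Section 4.

\section{Preliminaries}

\subsection{Jacobi fields and the space of geodesics}

Let $(M,\<.,.\>)$ be an oriented pseudo-Riemannian manifold of dimension $n+1\geq 2$ and let $UM:=\{v\in TM\,|\,\<v,v\>=1\}$. Negative geodesics are treated by reversing the sign of the metric. We denote by $\Gamma$ the geodesic vector field, by $\alpha$ the canonical contact form, and by $\pi:UM\to L(M)$ the quotient by the geodesic flow. If $L(M)$ is not a manifold, our statements are to be read on local quotients.

A tangent vector to $UM$ at $v$ is a Jacobi field $c\gamma'+Y$ along the geodesic $\gamma$ issued from $v$. Here $c$ is the value of $\alpha$, and $Y$ is a normal Jacobi field, representing the projection to $T_\gamma L(M)$. We regard $Y(r)$ as an element of $v^\perp$ by parallel transport, and write $Y,Y'$ for $Y(0),Y'(0)$. The form $d\alpha$ descends to the symplectic form
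$$\omega(Y,Z)=\<Y',Z\>-\<Y,Z'\>.$$
For a $v^\perp$-valued one-form $\theta$, we denote by $\det\theta$ the $n$-form $(Y_1,\dots,Y_n)\mapsto\det(\theta Y_1,\dots,\theta Y_n)$. Tensors are extended complex multilinearly when needed.

\subsection{Two classes of manifolds}\label{classes}

Let $R_v:=R(.,v)v$ be the Jacobi operator on $v^\perp$.

\begin{defi}
$M$ is of \emph{type (S)} if it is locally symmetric and $R_v=\eps K_v^2$, where $\eps=\pm1$ and $K_v$ is diagonalizable, with positive eigenvalues independent of $v\in UM$.
\end{defi}

This class contains the non-flat space forms, the rank one Riemannian symmetric spaces, and their indefinite and para-complex analogues. We set $\iota:=\sqrt{-1}$ if $\eps=1$, $\iota:=1$ if $\eps=-1$, and $B_\pm:=\pm\iota K$.

Now let $M$ be Riemannian, complete, simply connected and without conjugate points. Let $B_+(v)$ and $B_-(v)=-B_+(-v)$ be the unstable and stable solutions of the Riccati equation. Thus $-B_-(v)$ is the Hessian, on $v^\perp$, of the Busemann function of $v$. One calls $M$ \emph{asymptotically harmonic} if $\tr B_+$ is constant, and \emph{of rank one} if $B_+-B_-$ is invertible at some $v$.

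\begin{defi}
$M$ is of \emph{type (H)} if it is asymptotically harmonic of rank one, with $R$ and $\nabla R$ bounded. We then set $\eps:=-1$, $\iota:=1$ and $K:=\frac12(B_+-B_-)$.
\end{defi}

All simply connected harmonic manifolds of purely exponential volume growth, in particular all Damek--Ricci spaces, are of type (H) (see \cite{KP1}, \cite{KP2}).

For both types, the $B_\pm$ are symmetric, they satisfy $B_\pm'+B_\pm^2+R_v=0$ along geodesics, and for some constant $\la>0$ we have
\begin{equation}\label{basic}
B_+-B_-=2\iota K,\qquad \tr B_\pm=\pm\iota\la,\qquad \det K=\mbox{const}\neq0 .
\end{equation}
Let $\Y_\pm$ be the solutions of $\Y_\pm'=B_\pm\Y_\pm$ with $\Y_\pm(0)=Id$, so that $\det\Y_\pm(r)=e^{\pm\iota\la r}$.

For type (H), the constancy of $\det K$ is a theorem of Knieper and Peyerimhoff (\cite[Theorem 1.3]{KP1}). They also prove that $B_\pm$ are continuous and that the flow is Anosov: there are $C,c>0$ such that
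\begin{equation}\label{anosov}
\|\Y_-(r)\|,\ \|\Y_+(-r)\|\leq Ce^{-cr}\qquad\mbox{for all } v\in UM,\ r\geq0 .
\end{equation}

\subsection{Isoparametric hypersurfaces and Hamiltonian stability}\label{isop}

A hypersurface is \emph{isoparametric} if, locally, it and its nearby parallel hypersurfaces have constant mean curvature. A compact connected isoparametric hypersurface of $\X^{n+1}$ has $g\in\{1,2,3,4,6\}$ distinct principal curvatures. Their multiplicities alternate between two values $m_1\leq m_2$, which are equal unless $g=2$ or $4$.

Let $P_0,\dots,P_m$ be symmetric endomorphisms of $\R^{2l}$ such that $P_iP_j+P_jP_i=2\delta_{ij}Id$, with $m\geq1$ and $m':=l-m-1\geq1$. Let $\Sigma\simeq\X^m$ be the unit sphere of their span, the $P_i$ being orthonormal, and set
$$M_+:=\{x\in\X^{2l-1}\,|\,\<P_ix,x\>=0,\ 0\leq i\leq m\}.$$
We use the following facts from \cite{FKM}.
\begin{itemize}
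\item[-] $M_+$ is a minimal submanifold of dimension $m+2m'$. It is preserved by every $P\in\Sigma$, and its unit normal vectors at $x$ are the $Px$, $P\in\Sigma$.
\item[-] The tubes around $M_+$ are isoparametric, with $g=4$, $\{m_1,m_2\}=\{m,m'\}$ and $n=2(m+m')$. They are said to be of \emph{OT--FKM type}.
\item[-] One has $m\leq m'+1$ unless $(m,m')$ is $(5,2)$, $(6,1)$ or $(9,6)$. The first two families are congruent to those with $(m,m')=(2,5)$ and $(1,6)$. The third is the homogeneous family attached to $E_6/U(1)\cdot Spin(10)$, which we call the \emph{$E_6$ family}.
\end{itemize}
By the classification theorem (see \cite{CCJ}, \cite{Ch}, \cite{DN}, \cite{Mi}), a compact isoparametric hypersurface which is not of OT--FKM type is homogeneous, and has $g\neq4$ or multiplicities $(2,2)$ or $(4,5)$.

Our Laplacians are non-negative. Consider a compact minimal Lagrangian submanifold of a K\"ahler--Einstein manifold with Einstein constant $\la$. By \cite{Oh}, the second variation of its volume along the Hamiltonian field $\J\bar\nabla f$ is $\int\big((\bar\Delta f)^2-\la|\bar\nabla f|^2\big)$. Its \emph{Hamiltonian index} is therefore the number of eigenvalues of $\bar\Delta$ in $(0,\la)$, counted with multiplicity, and its \emph{null space} is the $\la$-eigenspace. It is \emph{Hamiltonian stable} if the index is zero, and \emph{strictly} so if moreover the null space comes from ambient Killing fields.

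Ma and Ohnita proved that the normal congruence of a homogeneous isoparametric hypersurface is Hamiltonian stable exactly when $m_2-m_1\leq2$ or the hypersurface belongs to the $E_6$ family (\cite{MO1}, \cite{MO2}).

\section{Statement of results}

\subsection{Einstein structures on spaces of geodesics}

Let $M$ be of type (S) or (H). By the Riccati equation, the Lagrangian subspaces $E_\pm:=\{Y\,|\,Y'=B_\pm Y\}$ do not depend on the point chosen on the geodesic. They are real if $\eps=-1$, complex conjugate if $\eps=1$, and transverse by (\ref{basic}). We define real tensors on $L(M)$ by
$$\J:=\pm\iota\, Id\ \mbox{ on }E_\pm,\qquad \G:=\omega(.,\J.).$$
The use of the stable and unstable bundles to define a metric is due to Kanai (\cite{Ka}). For type (S) we get
$$\G(Y,Y)=\<K^{-1}Y',Y'\>+\eps\<KY,Y\>,$$
and for $K=Id$ we recover, up to signs, the structure of \cite{An}.

Let $L_0(M)$ be the largest open set on which $E_\pm$ are smooth. For type (S) it is the whole of $L(M)$. Finally, we define on $UM$ the forms
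$$\theta_\pm(Y):=Y'-B_\mp Y,\qquad \Omega_\pm:=\det\theta_\pm .$$

\begin{theo}\label{einstein}
Let $M$ be of type (S) or (H). Then
\begin{equation}\label{structure}
d\Omega_\pm=\pm\iota\la\,\alpha\wedge\Omega_\pm
\end{equation}
on the whole of $UM$, in the sense of distributions. On $L_0(M)$ the structure $(\J,\G)$ is pseudo-K\"ahler if $\eps=1$ and para-K\"ahler if $\eps=-1$, and it is Einstein: $\overline{Ric}=\la\G$.
\end{theo}

For space forms of curvature $\pm1$ we have $\la=n$. For type (H), the Einstein constant is the mean curvature of the horospheres, taken as a trace. For type (S), the Einstein property can also be approached through the theory of homogeneous spaces (see \cite{AMT}). The next result shows that Theorem \ref{einstein} goes beyond symmetric spaces, and that the restriction to $L_0(M)$ is needed.

\begin{theo}\label{DR}
Let $M$ be a non-symmetric Damek--Ricci space and $\infty$ the ideal point fixed by its left translations. Then $L_0(M)$ is exactly the set of geodesics with no endpoint at $\infty$. Hence $\G$ is continuous on $L(M)$, and is a real analytic para-K\"ahler--Einstein metric outside two submanifolds of codimension $n$.
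\end{theo}

\begin{rema}\em
Contracting (\ref{structure}) with $\Gamma$ gives back $\tr B_\pm=\pm\iota\la$, so asymptotic harmonicity is necessary for (\ref{structure}). We do not know whether the Einstein equation alone implies it. Nor do we know whether $L_0(M)$ is non-empty for every manifold of type (H).
\end{rema}

\subsection{Minimality and stability of normal congruences}

Let $\s$ be a non-degenerate submanifold of $M$ of any positive codimension, and let $\N\subset UM$ be the $n$-dimensional manifold of its positive unit normal vectors. The \emph{normal congruence} $\bar\s$ is the image of $\bar\phi:=\pi|_\N$. We consider only its part lying in $L_0(M)$. For $N\in\N$, let $A_N$ be the shape operator, and let $B_\pm^\top$ be the restriction of $B_\pm(N)$ to $T\s$ followed by the orthogonal projection onto $T\s$. Set
$$\delta_\pm(N):=\det(A_N+B_\pm^\top).$$

\begin{theo}\label{angle}
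Let $M$ be of type (S) or (H). The map $\bar\phi$ is a Lagrangian immersion, and $\bar g:=\bar\phi^*\G$ is non-degenerate exactly where $\delta_+\delta_-\neq0$. There, the mean curvature vector of $\bar\s$ is
$$\vec H=\frac1n\J\bar\nabla\beta,\qquad \beta:=\frac1{2\iota}\log\frac{\delta_-}{\delta_+},$$
for any local branch of the logarithm.
\end{theo}

In a space form of curvature $\eps$ we have $\delta_\pm=\det(A_N\pm\iota\, Id)$. Thus the mean curvature formulas of \cite[Corollaries 2 and 3]{An} extend to every dimension, codimension and Jordan type.

\begin{coro}\label{coroiso}
Let $M$ be of type (S), or real analytic of type (H). The normal congruence of a connected isoparametric hypersurface, with a chosen unit normal, is either everywhere degenerate or minimal.
\end{coro}

\begin{coro}\label{corocx}
The normal congruence of any complex submanifold of $\C P^q$ is a minimal Lagrangian submanifold of the flag manifold $L(\C P^q)$.
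\end{coro}

Corollary \ref{corocx} is a compact counterpart of the construction of special Lagrangian normal bundles in \cite{II}.

In the sphere, the congruence of a compact isoparametric hypersurface is a compact embedded submanifold of $L(\X^{n+1})$, and $\la=n$. We call \emph{Killing functions} the functions $x\wedge y\mapsto\<Cx,y\>$ on $\bar\s$, with $C\in\mathfrak{so}(n+2)$. They are the Hamiltonians of the ambient Killing fields.

\begin{theo}\label{stab}
Let $\s$ be a compact connected isoparametric hypersurface of $\X^{n+1}$, $n\geq2$, with multiplicities $m_1\leq m_2$, which does not belong to the $E_6$ family. Let $k\geq0$ be the largest even integer such that $k(k+m_1-1)<m_1+m_2$. Then the Hamiltonian index of $\bar\s$ is
$$\binom{k+m_1}{m_1}-1 .$$
If $\s$ is of OT--FKM type, the null space consists of the Killing functions, unless $(k+2)(k+m_1+1)=m_1+m_2$. In that case it is their direct sum with a copy of the space of spherical harmonics of degree $k+2$ on $\X^{m_1}$.
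\end{theo}

\begin{coro}\label{corostab}
The normal congruence of a compact connected isoparametric hypersurface of the sphere is Hamiltonian stable if and only if $m_2-m_1\leq2$ or the hypersurface belongs to the $E_6$ family.
\end{coro}

\begin{rema}\em
The inhomogeneous families with multiplicities $(3,4)$ and $(7,8)$ thus give strictly Hamiltonian stable minimal Lagrangian submanifolds. The inhomogeneous family with $(m,m')=(6,9)$ has index $27$, while the $E_6$ family has the same multiplicities and is stable. So the multiplicities alone do not determine stability.
\end{rema}

\section{The Einstein metric of the space of geodesics}

\subsection{The structure equations (proof of Theorem \ref{einstein}, first part)}

Decompose a normal Jacobi field along $E_+\oplus E_-$. The initial values of its components are $Y_\pm=\pm(2\iota K)^{-1}\theta_\pm(Y)$, and
$$Y(r)=\Y_+(r)Y_++\Y_-(r)Y_- .$$
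Let $\Theta_r$ be the determinant of the one-form $Y\mapsto Y(r)$. For type (S) we have $\Y_\pm(r)=e^{\pm\iota rK}$, so $\Theta_r$ is defined for all $r\in\C$ and is holomorphic in $r$.

\begin{lemm}\label{limit}
As $\iota r$ tends to $\pm\infty$ along the real axis,
$$\det(2\iota K)\,e^{\mp\iota\la r}\,\Theta_r\longrightarrow(\pm1)^n\,\Omega_\pm$$
locally uniformly on $UM$.
\end{lemm}

\noindent\textit{Proof.} We have $e^{\mp\iota\la r}\Theta_r=\det\big(Y_\pm+\Y_\pm(r)^{-1}\Y_\mp(r)Y_\mp\big)$, so it is enough to show that $\Y_\pm(r)^{-1}\Y_\mp(r)\to0$. For type (S) this operator is $e^{\mp2\iota rK}$. For type (H), the inverse of $\Y_\pm(r)$ is the tensor $\Y_\pm(-r)$ based at $\gamma'(r)$, so (\ref{anosov}) applies to both factors. \hfill$\Box$

\medskip

The differential of the map $v\mapsto\exp(rv)$ sends the Jacobi field $c\gamma'+Y$ to its value at $r$. Hence this map pulls the volume form of $M$ back to $\alpha\wedge\Theta_r$, and
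$$d(\alpha\wedge\Theta_r)=0.$$
For type (H) this holds for all real $r$. For type (S) it holds locally for small real $r$, and therefore for all $r\in\C$. Since $\det K$ is constant, Lemma \ref{limit} shows that $\alpha\wedge\Omega_\pm$ is closed in the sense of distributions.

Along a geodesic, the Jacobi and Riccati equations give
$$(Y'-B_\mp Y)'=-B_\mp(Y'-B_\mp Y).$$
Hence ${\cal L}_\Gamma\Omega_\pm=-(\tr B_\mp)\Omega_\pm=\pm\iota\la\Omega_\pm$. Moreover $\Omega_\pm$ is the contraction of $\alpha\wedge\Omega_\pm$ with $\Gamma$, and ${\cal L}_\Gamma\alpha=0$. Cartan's formula now yields
$$d\Omega_\pm={\cal L}_\Gamma(\alpha\wedge\Omega_\pm)=\pm\iota\la\,\alpha\wedge\Omega_\pm .$$

\subsection{The Ricci tensor (proof of Theorem \ref{einstein}, second part)}

Equations (\ref{structure}) have the form familiar from Sasaki--Einstein geometry, and we argue as in that setting. We work on $L_0(M)$ and pull back $\alpha$ and $\Omega_\pm$ by an arbitrary local section of $\pi$, so that $d\alpha=\omega$.

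The kernel of the decomposable form $\Omega_\pm$ is $E_\mp$, which is therefore involutive by (\ref{structure}). Thus $\J$ is integrable. As $\omega$ is closed, the structure is pseudo-K\"ahler or para-K\"ahler, and the Levi-Civita connection $D$ of $\G$ preserves $E_\pm$. It follows that $D\Omega_\pm=\psi_\pm\otimes\Omega_\pm$ for some one-forms $\psi_\pm$.

Since $D$ is torsion free, $d\Omega_\pm=\psi_\pm\wedge\Omega_\pm$. Comparing with (\ref{structure}), we get $\psi_\pm=\pm\iota\la\alpha$ on $E_\mp$. On the other hand, for $Y\in E_+$ and $Z\in E_-$,
$$\omega(Y,Z)=2\iota\<KY,Z\>=-\frac1{2\iota}\<K^{-1}\theta_+(Y),\theta_-(Z)\>.$$
Since $\det K$ is constant, $\Omega_+\wedge\Omega_-$ is a constant multiple of $\omega^n$. It is therefore parallel, and $\psi_++\psi_-=0$. We conclude that
\begin{equation}\label{DOmega}
D\Omega_\pm=\pm\iota\la\,\alpha\otimes\Omega_\pm .
\end{equation}
Taking the curvature of both sides, we find that the curvature tensor $\bar R$ of $\G$ satisfies $\tr(\bar R(Y,Z)|_{E_+})=-\iota\la\,\omega(Y,Z)$.

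The bundles $E_\pm$ are parallel and $\G$-isotropic. By the pair symmetry, $\bar R(W,Z)=0$ when $W$ and $Z$ lie in the same one. Hence $\overline{Ric}$ vanishes on $E_+\times E_+$ and on $E_-\times E_-$, as $\G$ does. For $Y\in E_-$ and $W,Z\in E_+$, the Bianchi identity gives $\bar R(W,Y)Z=\bar R(Z,Y)W$. Therefore
$$\overline{Ric}(Y,Z)=\tr(\bar R(Z,Y)|_{E_+})=\la\,\omega(Y,\iota Z)=\la\,\G(Y,Z).$$
This proves Theorem \ref{einstein}.

\subsection{Damek--Ricci spaces (proof of Theorem \ref{DR})}

We refer to \cite{BTV} for background. Let $\mathfrak v\oplus\mathfrak z$ be an algebra of Heisenberg type, so that $\<J_ZV,W\>=\<Z,[V,W]\>$ and $J_Z^2=-|Z|^2Id$. Then $M=\mathfrak v\times\mathfrak z\times\R_+$, with the product
$$(V,Z,a)(V',Z',a')=\big(V+\sqrt aV',\,Z+aZ'+\tfrac12\sqrt a[V,V'],\,aa'\big)$$
and the left invariant metric equal to $|dV|^2+|dZ|^2+da^2$ at $e=(0,0,1)$. It is a Hadamard manifold with ideal boundary $(\mathfrak v\times\mathfrak z)\cup\{\infty\}$. Up to additive constants, the Busemann function of $\infty$ is $-\log a$, and that of $(u,z)$ is (see \cite{IS})
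$$b=\log\frac{\big(a+\frac14|V-u|^2\big)^2+\big|Z-z-\frac12[u,V]\big|^2}{a}.$$
By left invariance and the relation $B_+(v)=-B_-(-v)$, it suffices to prove two facts about $B_-$ on the unit sphere of $T_eM$: it is analytic away from the pole $(0,0,1)$, and it is not $C^2$ near the pole.

Set $\rho:=1+|u|^2/4$ and $w:=\rho^2+|z|^2$. The unit vector $v=-\nabla b(e)=:(U,T,s)$ is given by
$$U=\frac{(\rho-J_z)u}{w},\qquad T=\frac{2z}{w},\qquad 1-s=\frac{2\rho}{w}.$$
Away from the pole these relations have the analytic inverse
\begin{equation}\label{inverse}
(\rho,z)=\frac{2\,(1-s,T)}{(1-s)^2+|T|^2},\qquad u=(\rho+J_z)U .
\end{equation}
So the Hessian of $b$ at $e$, and with it $B_-$, is an analytic function of $v$ there.

Suppose now that $B_-$ is $C^2$ near the pole. Fix $W\in\mathfrak v$ and set $q_W(u):=\<u,W\>^2+|[u,W]|^2$. The second coordinate derivative of $b$ at $e$ is
$$\pa_W^2b=\frac{1-s}2|W|^2-\<U,W\>^2+\frac12\chi,\qquad \chi:=q_W\big(u/\sqrt w\big).$$
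It differs from the Hessian by a linear function of $v$. Hence $\chi$ extends to a $C^2$ function of $(U,T)$ near $0$. Since $|u|/\sqrt w=|U|$, both $\chi$ and $d\chi$ vanish at $0$.

Let $U_0$ and $T_0$ be unit vectors. By Taylor's formula, $\chi/t^2$ has the same limit as $t\to0^+$ along the two curves $(tU_0,0)$ and $(tU_0,t^{3/2}T_0)$. On both, $1-s=O(t^2)$. So by (\ref{inverse}) the two limits are $q_W(U_0)$ and $q_W(J_{T_0}U_0)$.

Now $q_W(U_0)$ is the squared norm of the projection of $W$ onto $\R U_0+J_{\mathfrak z}U_0$. As $W$ is arbitrary, this subspace does not change when $U_0$ is replaced by $J_{T_0}U_0$. Hence $J_{T_1}J_{T_0}U_0\in J_{\mathfrak z}U_0$ whenever $T_1\perp T_0$. This is the $J^2$-condition, which holds if and only if $M$ is symmetric (\cite{CDKR}, \cite{BTV}). This contradiction proves Theorem \ref{DR}.

\section{The geometry of normal congruences}

\subsection{The Lagrangian angle (proof of Theorem \ref{angle})}

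A tangent vector to $\N$ at $N$ lies in $\ker\alpha$ and has the form $(Y,Y')=(X,-A_NX+\nu)$, where $X\in T\s$, and $\nu$ is normal to $\s$ and orthogonal to $N$. Thus $\N$ is Legendrian and $\bar\phi$ is a Lagrangian immersion. The map
$$(X,\nu)\mapsto\theta_\pm(Y)=-(A_N+B_\mp)X+\nu$$
is block triangular, with determinant $(-1)^{\dim\s}\delta_\mp$. So on $\N$ the forms $\Omega_+$ and $\Omega_-$ are $\delta_-$ and $\delta_+$ times one and the same local volume form.

Since $\bar\s$ is Lagrangian, the kernel of $\bar g$ is $T\bar\s\cap\J T\bar\s$. This space is $\J$-invariant. It is therefore non-zero exactly when $T\bar\s$, complexified if $\eps=1$, meets $E_+$ or $E_-$ non-trivially. This is the condition $\delta_+\delta_-=0$.

Assume that $\bar g$ is non-degenerate, and write the second fundamental form of $\bar\s$ as $(X,Z)\mapsto\J C_XZ$. The tensor $\bar g(C_XZ,W)$ is totally symmetric (\cite[Lemma 2]{An}). Hence $n\vec H=\J\xi$, where $\bar g(\xi,X)=\tr C_X$.

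Choose a local section of $\pi$ whose image contains an open piece of $\N$. By (\ref{DOmega}), the forms $\Omega_\pm$ are then parallel along $\bar\s$. Let $(e_a)$ be a local frame of $\bar\s$ which is $\bar g$-parallel at a given point, and set $w_\pm:=\Omega_\pm(e_1,\dots,e_n)$. Since $\theta_\pm\circ\J=\pm\iota\theta_\pm$, we have at that point
$$X(w_\pm)=\sum_a\Omega_\pm(e_1,\dots,\J C_Xe_a,\dots,e_n)=\pm\iota\,(\tr C_X)\,w_\pm .$$
As $w_+/w_-=\delta_-/\delta_+$, we obtain $X(\beta)=\tr C_X$. Thus $\xi=\bar\nabla\beta$, which proves the theorem.

\subsection{Minimal congruences (proof of Corollaries \ref{coroiso} and \ref{corocx})}

Let $\s$ be isoparametric and $p\in\s$. Let $j_p(r)$ be the determinant of the map $X\mapsto Y(r)$, where $(Y,Y')=(X,-A_NX)$. Then $j_p(0)=1$, and $-j_p'/j_p$ is the trace of the shape operator of the parallel hypersurface at distance $r$. So $j_p(r)$ is locally independent of $p$ for small $r$. By analyticity the same is true for all real $r$, and for all complex $r$ in type (S). Lemma \ref{limit} then shows that $\delta_+$ and $\delta_-$ are constant, and Corollary \ref{coroiso} follows.

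Next let $\s$ be a complex submanifold of $\C P^q$, normalized to have holomorphic curvature $4$. Its tangent space is orthogonal to the complex line of $N$, so $K=Id$ on $T\s$ and $\delta_\pm=\det(A_N\pm\sqrt{-1}\,Id)\neq0$. The operator $A_N$ anticommutes with the complex structure, so it is conjugate to $-A_N$. As $\dim\s$ is even, $\delta_+=\delta_-$. This proves Corollary \ref{corocx}.

\subsection{Hamiltonian stability (proof of Theorem \ref{stab} and Corollary \ref{corostab})}

We use the notation of Section \ref{isop}. The main step is the following description of the bottom of the spectrum.

\begin{prop}\label{spec}
Let $\s$ be of OT--FKM type with $m\leq m'+1$. The sum of the eigenspaces of $\bar\s$ with eigenvalue at most $n$ is the direct sum of
\begin{itemize}
\item[-] the Killing functions, which have eigenvalue $n$;
\item[-] the spherical harmonics on $\Sigma$ of even degree $j$, which have eigenvalue $2j(j+m-1)$, for those $j$ such that this number is at most $n$.
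\end{itemize}
\end{prop}

\subsubsection{The induced metric}

The hypersurface $\s$ and its focal submanifold $M_+$ have the same normal congruence. The unit normal bundle of $M_+$ is $\N=M_+\times\Sigma$, and $\bar\phi(x,P)=x\wedge Px$.

Along the geodesic $\cos t\,x+\sin t\,Px$, the quadratic form of $P$ equals $\sin2t$. So this geodesic meets $M_+$ exactly at $\pm x$ and $\pm Px$. Therefore $\bar\s$ is the quotient of $\N$ by the free action of the group of order four generated by
$$\tau(x,P):=(Px,-P).$$
We identify functions on $\bar\s$ with $\tau$-invariant functions on $\N$.

Setting $y:=Px$, we have $\bar g=|dx|^2+|dy|^2$. A tangent vector $(X,Q)$, where $Q\perp P$, thus has squared norm
$$|X|^2+|PX+Qx|^2=2\big|X+\tfrac12PQx\big|^2+\tfrac12|Q|^2 .$$
Here $x\mapsto PQx$ is a Killing field of $M_+$: for unit $Q$, its flow $P(\cos t\,P+\sin t\,Q)$ consists of products of two elements of $\Sigma$. We denote the corresponding derivation by $\xi_Q$.

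It follows that the volume form of $\bar g$ is a constant multiple of the product one. Moreover the Dirichlet energy is
\begin{equation}\label{energy}
{\cal E}(f)=\frac12\|\nabla^{M_+}f\|^2+2\int_\N\sum_Q\big(\pa_Qf-\tfrac12\xi_Qf\big)^2 ,
\end{equation}
where $Q$ runs over an orthonormal basis of $T_P\Sigma$ and $\|.\|$ is the norm of $L^2(\N)$.

The differential of $\tau$ maps $(-PQx,Q)$ to $(0,-Q)$. So if $f$ is $\tau$-invariant, the functions $\sum_Q(\pa_Qf-\xi_Qf)^2$ and $\sum_Q(\pa_Qf)^2$ have the same integral. The identity $2(a-\frac b2)^2=a^2+(a-b)^2-\frac12b^2$ then gives a second expression:
\begin{equation}\label{energy2}
{\cal E}(f)=\frac12\|\nabla^{M_+}f\|^2-\frac12\int_\N\sum_Q(\xi_Qf)^2+2\|\nabla^\Sigma f\|^2 .
\end{equation}

\subsubsection{Decomposition by the degree}

The idea of studying the Laplacian of an isoparametric submanifold through restrictions of polynomials comes from Solomon (\cite{So}). Let ${\cal P}_d$ be the space of restrictions to $M_+$ of polynomials of degree at most $d$. Let $V_d$ be the $L^2$-orthogonal complement of ${\cal P}_{d-1}$ in ${\cal P}_d$. The $V_d$ span a dense subspace of $L^2(M_+)$. They are preserved by the linear isometries which preserve $M_+$, hence also by the $\xi_Q$. The elements of $V_d$ have the parity of $d$.

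\begin{lemm}\label{degree}
The Laplacian $\Delta_+$ of $M_+$ preserves $V_d$, and its eigenvalues there are at least $d(d+2m'-2)$.
\end{lemm}

\noindent\textit{Proof.} Let $F$ be a homogeneous polynomial of degree $d$, with Euclidean Hessian $d^2F$. The submanifold $M_+$ is minimal in the sphere, and $(x,P_0x,\dots,P_mx)$ is an orthonormal basis of its normal space in $\R^{2l}$. Hence, on $M_+$,
$$\Delta_+F=-\tr d^2F+d(d-1)F+\sum_id^2F(P_ix,P_ix)+(m+2m')\,d\cdot F .$$
Let ${\cal D}_i$ be the derivation along the vector field $x\mapsto P_ix$. Then ${\cal D}_i^2F=d^2F(P_ix,P_ix)+d\cdot F$, so
\begin{equation}\label{lapl}
\Delta_+F=d(d+2m'-2)F+\sum_i{\cal D}_i^2F-\tr d^2F .
\end{equation}
Thus the self-adjoint operator $\Delta_+$ preserves each ${\cal P}_d$, and hence each $V_d$.

The space $V_d\simeq{\cal P}_d/{\cal P}_{d-1}$ is a quotient of the space of homogeneous polynomials of degree $d$. On it, $\Delta_+$ is induced by $d(d+2m'-2)+\sum_i{\cal D}_i^2$. Since $P_i$ is symmetric, ${\cal D}_i$ is self-adjoint for the natural inner product of symmetric $d$-tensors. So the eigenvalues of $\sum_i{\cal D}_i^2$ are non-negative. \hfill$\Box$

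\medskip

Let ${\cal F}_d$ be the space of smooth $\tau$-invariant functions $f$ such that $f(.,P)\in V_d$ for all $P$. The projection onto $V_d$ commutes with $\tau$, and by (\ref{energy}) it commutes with $\bar\Delta$. We may therefore study each ${\cal F}_d$ separately.
\begin{itemize}
\item[-] If $d$ is odd, ${\cal F}_d=0$, because $\tau^2(x,P)=(-x,P)$.
\item[-] ${\cal F}_0$ consists of the even functions on $\Sigma$, and there $\bar\Delta=2\Delta_\Sigma$.
\item[-] If $d\geq4$, then by (\ref{energy}) and Lemma \ref{degree} the eigenvalues on ${\cal F}_d$ are at least $4(m'+1)$. This exceeds $n=2(m+m')$, because $m\leq m'+1$.
\end{itemize}
Only ${\cal F}_2$ remains.

\subsubsection{The quadratic functions (proof of Proposition \ref{spec})}

Consider the restrictions to $M_+$ of the forms $q_S(x):=\<Sx,x\>$, with $S$ symmetric and traceless. On this space, set $\hat Pq:=q\circ P$ for $P\in\Sigma$, and $\T:=\sum_{i=0}^m\hat P_i$.

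The $\hat P$ are self-adjoint involutions, and $\hat P$ commutes with $\hat Q$ when $P\perp Q$. Since $\hat P$ is a quadratic function of $P$, the operator $\T$ does not depend on the orthonormal basis $(P_i)$. Consequently $\T$ commutes with every $\hat P$, and the mean value of $\hat P$ over $\Sigma$ is $\T/(m+1)$.

On quadratic forms, ${\cal D}_i^2=2+2\hat P_i$, and $-\xi_Q^2=2-2\hat P\hat Q$ for unit $Q\perp P$. Using (\ref{lapl}) we get
$$\Delta_+=4m'+2(m+1)+2\T,\qquad -\sum_Q\xi_Q^2=2(m+1)-2\hat P\T .$$
In particular $\Delta_+\geq4m'>0$ on our space. It is therefore orthogonal to the constants, and by parity to the linear functions, so it equals $V_2$. For $f\in{\cal F}_2$, formula (\ref{energy2}) becomes
\begin{equation}\label{energy3}
{\cal E}(f)=\big\<(2m'+\T+\hat P\T)f,f\big\>_{L^2}+2\|\nabla^\Sigma f\|^2 .
\end{equation}
We regard $f$ as a map $\Sigma\to V_2$. Its $\tau$-invariance means that $f(-P)=\hat Pf(P)$. The map $(x,P)\mapsto(x,-P)$ is an isometry of $\bar g$ which preserves ${\cal F}_2$. So we may assume that $f$ is even or odd in $P$.

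\bigskip

\noindent\textbf{The even case}

\noindent Here $\hat Pf(P)=f(P)$. The right hand side of (\ref{energy3}) splits along the eigenspaces of $\T$, so we may assume that $\T f=tf$. Let $f_0\in V_2$ be the mean value of $f$ over $\Sigma$. Since $\frac12(1+\hat P)$ is an orthogonal projection fixing $f(P)$,
$$\|f_0\|^2=\big\<\tfrac12(1+\hat P)f_0,f\big\>_{L^2}\leq\Big(\frac{m+1+t}{2(m+1)}\Big)^{1/2}\|f_0\|\,\|f\| .$$
Hence
$$\|f-f_0\|^2\geq\frac{m+1-t}{2(m+1)}\,\|f\|^2.$$
The first positive eigenvalue of $\X^m$ on even functions is $2(m+1)$. Therefore
$${\cal E}(f)\geq(2m'+2t)\|f\|^2+2(m+1-t)\|f\|^2=(n+2)\|f\|^2 .$$
So no eigenvalue in $[0,n]$ arises in this case.

\bigskip

\noindent\textbf{The odd case}

\noindent Here $\hat Pf(P)=-f(P)$, and $f$ has mean value zero over $\Sigma$. The first positive eigenvalue of $\X^m$ is $m$, so
$${\cal E}(f)=2m'\|f\|^2+2\|\nabla^\Sigma f\|^2\geq n\|f\|^2,$$
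with equality if and only if $f$ is linear in $P$. The Killing functions $\<Cx,Px\>$ belong to ${\cal F}_2$ and are linear in $P$, so they have eigenvalue $n$.

Conversely, let $f$ be linear in $P$. Write $f(P)=q_{S(P)}$, where the traceless matrix $S(P)$ is chosen orthogonal to the kernel of $S\mapsto q_S|_{M_+}$. Then $S(P)$ is linear in $P$. The kernel is invariant under conjugation by elements of $\Sigma$, so $S(P)P+PS(P)=0$.

By polarization, the matrices $P_i+\varepsilon S(P_i)$ satisfy the Clifford relations modulo $\varepsilon^2$. They thus define a first order deformation $\varrho+\varepsilon\dot\varrho$ of the representation $\varrho$ of the finite group generated by $-1$ and the standard generators of the Clifford algebra. The map $c:=\dot\varrho\varrho^{-1}$ satisfies
$$c(ab)=c(a)+\varrho(a)c(b)\varrho(a)^{-1}.$$
Averaging over $b$ gives $\dot\varrho=Z\varrho-\varrho Z$, where $Z$ is the mean value of $c$. Hence $S(P)=ZP-PZ$, and
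$$f(x,P)=\<(Z^t-Z)x,Px\>$$
is a Killing function. This completes the proof of Proposition \ref{spec}.

\subsubsection{The index and the nullity}

The spherical harmonics on $\X^{m_1}$ of even degree at most $k$ span the restrictions of the homogeneous polynomials of degree $k$. Those of positive degree therefore span a space of dimension $\binom{k+m_1}{m_1}-1$. Observe also that $k=0$ if and only if $m_2-m_1\leq2$.

Let $\s$ be of OT--FKM type, and not in the $E_6$ family. By Section \ref{isop} we may assume that $m\leq m'+1$. If $m\leq m'$, then $m=m_1$ and $n=2(m_1+m_2)$, and both claims of Theorem \ref{stab} follow from Proposition \ref{spec}. If $m=m'+1$, then $4(m+1)>n$, so the index is zero and the null space consists of the Killing functions. This agrees with the statement, since in that case $k=0$ and $2(m_1+1)\neq m_1+m_2$.

If $g=2$, then $n=m_1+m_2$ and $\bar\s=(\X^{m_1}\times\X^{m_2})/\pm1$, both factors having radius one. Its eigenvalues are $j(j+m_1-1)+j'(j'+m_2-1)$ with $j+j'$ even. They are at least $n$ when $j'\neq0$, and the index formula follows.

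In all remaining cases $\s$ is homogeneous and $m_2-m_1\leq1$. Then $k=0$, and $\bar\s$ is stable by the theorem of Ma and Ohnita. This proves Theorem \ref{stab}. Corollary \ref{corostab} follows, the $E_6$ family being stable by the same theorem.

\end{document}
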